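# All but finitely many hypersimplices have Hurwitz stable Ehrhart polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni proved that the Ehrhart polynomial of the hypersimplex $\Delta_{k,n}$ has positive coefficients. We prove that, for all sufficiently large $n$ and every $k$, all its zeros lie in the open left half-plane. This region is optimal. The theorem gives the upper bound in a 2013 conjecture of Ohsugi and Shibata for all but finitely many pairs $(k,n)$. It gives their full conjecture for each $k$ and all large $n$.

## 1. Introduction

Let $E_{k,n}$ be the Ehrhart polynomial of $\Delta_{k,n}=\{x\in[0,1]^n:\sum x_j=k\}$, where $1\le k\le n-1$. It has degree $n-1$, and $E_{k,n}=E_{n-k,n}$. Katzman's formula [6] is
$$E_{k,n}(t)=\sum_{j=0}^{k-1}(-1)^j\binom nj P\big(kt-j(t+1)\big),\qquad P(x)=\binom{x+n-1}{n-1}.\tag{1}$$

**Previous results.** Ferroni [3] proved that $E_{k,n}$ has positive coefficients. Positivity has since been extended to slices of prisms [4], lattice path matroids [5] and all integral polypositroids [7].

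A polynomial is *Hurwitz stable* if all its zeros have negative real part. A stable Ehrhart polynomial is a product of linear and quadratic factors with positive coefficients, so stability is stronger than Ehrhart positivity. Ohsugi and Shibata [9] conjectured that for $n\ge2k$ every zero of $E_{k,n}$ satisfies
$$-n/k<\operatorname{Re}t<0.\tag{2}$$
This is trivial for $k=1$. It was proved for $k=2$ in [8] and for $k=3$ in [9]. For $k\ge4$, besides checking finitely many cases by computer, Ohsugi and Shibata proved that

- $\operatorname{Re}t<1$ if $n\ge6k^2-16k+13$;
- $\operatorname{Re}t>-n/k$ if $n\ge k^2+2k$.

To my knowledge, stability was not known for any infinite family with $4\le k\le n/2$.

**New results.**

**Theorem 1.** *There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $1\le k\le n-1$, every zero of $E_{k,n}$ has negative real part.*

**Corollary 2.** *Let $n\ge n_0$ and write $E_{k,n}=\sum e_mt^m$.*

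1. *Every minor of the Hurwitz matrix $(e_{2l-j})_{j,l}$ is nonnegative. For example, $e_me_{m+1}\ge e_{m-1}e_{m+2}$.*
2. *Conjecture (2) holds if $n\ge k^2+2k$ or $n=2k$.*

Part 1 holds for every stable polynomial with positive coefficients [1]. Ferroni's theorem concerns the $1\times1$ minors. Part 2 follows from the results quoted above and the identity $E_{k,2k}(-2-t)=-E_{k,2k}(t)$, which is a case of Ehrhart reciprocity.

The half-plane in Theorem 1 cannot be replaced by a smaller half-plane or a narrower sector:

**Proposition 3.** *For each fixed $k\ge2$, every point of the imaginary axis is a limit of zeros of $E_{k,n}$ as $n\to\infty$.*

I have not computed $n_0$. I also do not prove the lower bound in (2) for $2k<n<k^2+2k$.

Section 3 treats $k\le n^{1/25}$ through a zero-free disc for a Wright-type series. Sections 4–7 treat the remaining $k$ by following the argument of $E_{k,n}$ along the imaginary axis.

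**Notation.** Assume $k\le n/2$, and put $E=E_{k,n}$, $b=n-k$, $\rho=k/n$ and $L=\log n$. Unless stated otherwise, $t=i\tau$ with $\tau>0$, and
$$q=1+t,\qquad r=|q|,\qquad\alpha=\arctan\tau,\qquad u=\pi k\tau,\qquad u_j=\pi(k-j)\tau.$$
The letters $c,C$ denote positive absolute constants. All $o(1)$ terms refer to $n\to\infty$ and are uniform in the stated ranges.

## 2. An integral formula

The reflection formula for $\Gamma$ gives
$$\frac{(-1)^j}{\Gamma(1+kt-jq)}=\frac{\Gamma(jq-kt)\sinh u_j}{\pi i}.\tag{3}$$
The function $\sinh(s)/s$ is increasing, and on $[0,u]$ it is at most $\frac2u\sinh\frac u2\cosh\frac s2$. Comparison with an integral gives
$$\sum_{j=1}^{k-1}\frac{\sinh\pi j\tau}{j\sinh u}\le\frac{2\tanh(u/2)}u.\tag{4}$$

Put
$$z=e^\theta,\qquad v=e^{q\theta},\qquad D=\frac{1-v}{1-z},\qquad f(\theta)=D^ne^{-kt\theta}.$$
The function $f$ is holomorphic for $|\operatorname{Im}\theta|<2\pi$. For $\theta_1,\theta_2$ in this strip, define
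$$J=\int_{-\infty}^{\theta_1}(f-e^{-kt\theta})\,d\theta-\frac{e^{-kt\theta_1}}{kt}+\int_{\theta_1}^{\theta_2}f\,d\theta-\frac{e^{bt\theta_2}}{bt}+\int_{\theta_2}^{+\infty}(f-e^{bt\theta})\,d\theta,\tag{5}$$
where the outer integrals are horizontal. The value does not depend on $\theta_1,\theta_2$.

Suppose $|z|,|v|\le n^{-20}$ at $\theta_1$ and $|z|,|v|\ge n^{20}$ at $\theta_2$. Then the outer integrals are $O(n^{-19}|e^{-kt\theta_1}|)$ and $O(n^{-19}|e^{bt\theta_2}|)$. This will be so in both applications.

**Lemma 4.** *We have $2\pi iE(t)=\kappa(J-\mathcal E)$, where $\kappa>0$ and*
$$|\mathcal E|\le\Big(\frac3\pi+\tau\Big)\Big(\frac1{k\tau}+\frac1{b\tau}\Big).$$

*Proof.* Let $\beta_j=\binom njB(jq-kt,\,n-jq+kt)$, where $B$ is the beta function. For $0<j<n$,
$$|\beta_j|\le\binom njB(j,n-j)=\frac1j+\frac1{n-j}.$$
By (3), $\beta_j\sinh u_j=\pi i(-1)^j\binom njP(kt-jq)$. Hence
$$\sum_{j<k}\beta_j\sinh u_j=\pi iE(t),\qquad\sum_{j=0}^n\beta_j\sinh u_j=0.$$
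The second sum vanishes because it is an $n$-th difference of a polynomial of degree $n-1$.

On the line $\theta=s+i\pi$ we have $f=\sum_j\binom nje^{u_j}e^{(jq-kt)s}(1+e^s)^{-n}$. Termwise integration gives
$$J=\sum_{j=0}^n\beta_je^{u_j}=\sum_{j=0}^n\beta_j\cosh u_j.$$
For $j=0,n$, the subtractions in (5) give the analytic continuation of the beta integral.

Put $u'=\pi b\tau$ and define
$$g_j=\begin{cases}\dfrac{\sinh\pi j\tau}{\sinh u}=\cosh u_j-\coth u\,\sinh u_j,&j\le k,\\[2mm]\dfrac{\sinh\pi(n-j)\tau}{\sinh u'}=\cosh u_j+\coth u'\sinh u_j,&j\ge k.\end{cases}$$
With $\mathcal E=\sum g_j\beta_j$ we get $J-\mathcal E=(\coth u+\coth u')\,\pi iE(t)$.

We have $g_0=g_n=0$. By (4) and $\sum_{j<k}g_j\le1/(\pi\tau)$, the terms $j<k$ contribute at most $2/u+1/u'$ to $|\mathcal E|$. Likewise the terms $j>k$ contribute at most $2/u'+1/u$. The term $j=k$ contributes $1/k+1/b$. ∎

## 3. The case $k\le n^{1/25}$

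Put $d(\tau)=\tau\alpha-2\log r$. Then $d(0)=d'(0)=0$ and $d''=2\tau^2/r^4$. So $d$ is increasing, and $d(\tau)\ge\tau^4/24$ for $\tau\le1$.

**Lemma 5.** *For $|\zeta|<e^{-\pi\tau+d(\tau)}$ and $\operatorname{Re}s\ge0$, the series*
$$R(s)=\sum_{j\ge0}\frac{\Gamma(s+jq)}{\Gamma(s)\,j!}\,\zeta^j$$
*converges, and $|R(-iy)|\ge e^{-(\pi/2-\alpha)y}$ for $y>0$.*

*Proof.* Coefficientwise in $\zeta$, we have
$$R(s+1)-R(s)=q\zeta\,\frac{\Gamma(s+q)}{\Gamma(s+1)}R(s+q),\qquad R(0)=1.\tag{6}$$
We construct a zero-free solution by a recursion on ratios, in the spirit of zero-freeness proofs for hard-core lattice gases.

Let $a_0=0$. Suppose $a_m(s,\zeta)$ is holomorphic for $\operatorname{Re}s>-\frac12$ and $\zeta$ in the disc, with $|a_m|\le1/r$. Then $B_m=-\log(1-a_m)$ is bounded, and $|\operatorname{Im}B_m|\le\arcsin(1/r)=\pi/2-\alpha$. For $\operatorname{Re}s>0$ put
$$\phi_m(s)=\frac\pi2\int_{-\infty}^\infty\frac{B_m(s-\frac12+i\xi)}{\cosh^2\pi\xi}\,d\xi.$$
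The kernel is a probability density, so $\phi_m$ is bounded and $|\operatorname{Im}\phi_m|\le\pi/2-\alpha$.

Also $\int_s^{s+1}\phi_m=B_m(s)$. This is Nörlund's summation formula. To check it, multiply a primitive of $B_m(s')$ by $\sin^{-2}\pi(s'-s)$ and apply the residue theorem in the strip $|\operatorname{Re}(s'-s)|\le\frac12$.

With $\psi=\Gamma'/\Gamma$, define
$$a_{m+1}(s)=q\zeta\exp\int_{s+1}^{s+q}(\psi+\phi_m).$$
For $x\ge\frac12$,
$$|\operatorname{Im}\psi(x+iy)|=\sum_{l\ge0}\frac{|y|}{(x+l)^2+y^2}\le\frac\pi2\tanh\pi|y|\le\frac\pi2.$$
The path from $s+1$ to $s+q$ is vertical and has length $\tau$. Thus $|a_{m+1}|\le r|\zeta|e^{\tau(\pi-\alpha)}\le1/r$, and the recursion continues.

By induction, $a_{m+1}-a_m$ is divisible by $\zeta^{m+1}$. By the Schwarz lemma, $a_m$ converges on every smaller $\zeta$-disc, uniformly in $s$. So $\phi_m$ converges to a bounded function $\phi$.

The function $\tilde R(s)=\exp\int_0^s\phi$ is continuous on $\operatorname{Re}s\ge0$. It satisfies (6) and the asserted lower bound.

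The $\zeta$-coefficients of $R$ and $\tilde R$ grow at most polynomially in $s$. For $\tilde R$, this holds because $\phi$ is bounded and vanishes at $\zeta=0$. If the coefficients agree below degree $j$, then by (6) their difference in degree $j$ is $1$-periodic. It is therefore constant, and it vanishes at $s=0$. Hence $R=\tilde R$. ∎

**Lemma 6.** *Let $\varepsilon=1/(100k^4)$. The polynomial*
$$p(W)=\sum_{j<k}p_jW^j=\sum_{j<k}\frac{(-W)^j}{j!\,\Gamma(1+kt-jq)}$$
*has no zero with $|W|\le e^\varepsilon$.*

*Proof.* Put $f_j=\Gamma(jq-kt)/j!$, so that $|f_j|\le1/j$ for $j\ge1$. Put $m_j=\sinh u_j/\sinh u$ for $j\le k$, and $m_j=0$ for $j>k$. By (3), $p$ is a nonzero multiple of $\sum f_jm_jW^j$. We compare this with $\sum f_j(\lambda W)^j$, where $\lambda=e^{-\pi\tau\coth u}$.

If $k\tau\ge1$, then $d(\tau)\ge1/(24k^4)>\varepsilon$. If $k\tau\le1$, then
$$\pi\tau(\coth u-1)=\frac{2u}{k(e^{2u}-1)}\ge\frac{2\pi}{k(e^{2\pi}-1)}>\varepsilon.$$
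So Lemma 5 applies to $\zeta=\lambda W$. Since $|\Gamma(-kt)|^2=\pi^2/(u\sinh u)$, it gives
$$\Big|\sum_{j\ge0}f_j(\lambda W)^j\Big|\ge\pi\sqrt2\;\frac{e^{-u+k\tau\alpha}}{\sqrt u}.\tag{7}$$

Log-concavity of $\sinh$ gives $m_j\le\lambda^j$. For $j\le k$ we also have
$$\lambda^j-m_j\le e^{-\pi j\tau}-m_j=e^{-u}\,\frac{\sinh\pi j\tau}{\sinh u}.$$
Use (4), together with $\sum_{j>k}\mu^j/j\le\mu^k/(k\log\mu^{-1})$ for $\mu=\lambda e^\varepsilon$. This gives
$$\sum_{j\ge1}|f_j|(\lambda^j-m_j)|W|^j\le1.03\,e^{-u}\Big(\frac1k+\frac{2\tanh(u/2)+\tanh u}u\Big).$$
Now $\tanh s\le\sqrt s$ and $\sqrt u/k\le\sqrt{\pi\tau}\le1.1\,r^2\le1.1\,e^{k\tau\alpha}$. So the right side is at most
$$1.03\,(2.1+\sqrt2)\,\frac{e^{-u+k\tau\alpha}}{\sqrt u}.$$
This is smaller than the bound (7), because $1.03(2.1+\sqrt2)<3.7<\pi\sqrt2$. ∎

**Proof of Theorem 1 for $k\le n^{1/25}$.** For $0\le s\le1$ put
$$E_s(t)=\sum_{j<k}(-s)^j\binom njP(kt-jq).$$
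Then $E_1=E$ and $E_s(0)=1$, and $E_0(t)=P(kt)$ is stable. By continuity of zeros, it suffices to show that every $E_s$ has degree $n-1$ and no zero $i\tau$ with $\tau>0$.

*Suppose $\tau\ge n^{1/4}$.* Then the first term dominates, as in the arguments of [9]. For $1\le j<k$,
$$\left|\frac{P(kt-jq)}{P(kt)}\right|=\prod_{l=0}^{j-1}\frac{|l+(k-j)t|}{|n-j+l+kt|}\;\prod_{l=1}^{n-1-j}\frac{|l+(k-j)t|}{|l+kt|}.$$
Every factor is at most $1$. In the second product, the factors with $l\le n^{1/4}$ are at most $(1-\frac1{2k})^{1/2}$. Hence
$$|E_s(t)/P(kt)-1|\le n^ke^{-\lfloor n^{1/4}\rfloor/(4k)}=o(1).$$
Letting $\tau\to\infty$ also shows that $\deg E_s=n-1$.

*Suppose $\tau\le n^{1/4}$.* Put $W=sn^{-t}$ and
$$G(\zeta)=n^{1-(k-\zeta)t}\,\frac{\Gamma(n+kt-\zeta q)}{\Gamma(n+1-\zeta)}.$$
Newton interpolation, with divided differences $G[0,\dots,m]$, gives
$$n^{-kt}E_s(t)=\sum_{j<k}p_jG(j)W^j=\sum_{m<k}G[0,\dots,m]\,W^mp^{(m)}(W).\tag{8}$$
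By Stirling's formula, $G=1+O(r^2k^{10}/n)=1+o(1)$ for $|\zeta|\le3k/\varepsilon$. Cauchy's formula then gives
$$|(G-1)[0,\dots,m]|\le o(1)\,(\varepsilon/2k)^m.$$
Since $|W|\le1$, Lemma 6 gives $|p^{(m)}(W)/p(W)|\le(k/\varepsilon)^m$. So (8) equals $p(W)(1+o(1))\ne0$. ∎

**Proof of Proposition 3.** Fix $k\ge2$ and $\tau>0$. The polynomial $p$ has degree $k-1$ and $p(0)\ne0$, so it has a nonzero root. Choose $\tau_n\to\tau$ with $n^{i\tau_n}=1$.

The first equality in (8) holds for complex $t$. At $t=i\tau_n+\zeta/\log n$ it shows that $n^{-kt}E(t)\to p(e^{-\zeta})$ locally uniformly in $\zeta$. By Hurwitz's theorem, $E$ has zeros tending to $i\tau$. Conjugation and closure give the whole axis. ∎

## 4. The saddle point

This section holds for all $\tau>0$ and all real $\rho\in(0,\frac12]$. Write
$$\theta=-x+iy,\qquad-q\theta=X+i\omega,\qquad\text{so that}\quad X=x+\tau y,\quad\omega=\tau x-y.$$
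Put $Z=z/(1-z)$, $V=v/(1-v)$ and $S=\log D-\rho t\theta$. Then $f=e^{nS}$, and
$$S'=t(w-\rho),\quad w=\frac{Z-qV}t,\qquad S''=\frac{1-\Lambda}{4\sinh^2(\theta/2)},\quad\Lambda=\frac{q^2\sinh^2(\theta/2)}{\sinh^2(q\theta/2)}.$$
Define
$$A=\frac{|z|}{|1-z|^2}=\frac1{4|\sinh(\theta/2)|^2},\qquad M^2=\frac{\cosh X-\cos\omega}{\cosh x-\cos y},\qquad\widehat M^2=\frac{\cosh X+1}{\cosh x-\cos y}.$$
Then $|\Lambda|=r^2/M^2$ and $\operatorname{Re}Z=A(\cos y-e^{-x})$. Also $M\le\widehat M$, with equality when $\omega=\pm\pi$. Finally, put
$$H=\operatorname{Re}S=\log M-(\tfrac12-\rho)\tau y,\qquad F=\operatorname{Re}S'=\operatorname{Re}(Z-qV)=-\partial_x\log M.$$
The functions $M$ and $\widehat M$ are even in $\theta$, and $F$ is odd.

Let $\eta=2\tau^{-1}\log r\le1$ and
$$U=\{0<y<\pi,\ \omega>0\}\setminus\{y\le\eta,\ \omega\ge\pi\},\qquad\Omega=\{\eta\le y\le\pi,\ \omega\ge0\}.$$
The lower boundary $\mathcal B$ of $U$ has three pieces:
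$$\{y=0,\ 0\le\omega\le\pi\},\qquad\{\omega=\pi,\ 0\le y\le\eta\},\qquad\{y=\eta,\ \omega\ge\pi\}.$$
On $U$ we have $|z|,|v|<1$. We take $\log D=\log(1-v)-\log(1-z)$ with principal logarithms. It tends to $\log q$ as $\theta\to0$.

**Lemma 7.**

- (a) *On $\mathcal B\setminus\{0\}$, $F\ge c(\tau/r)^4\min(1,rx)^3A/r$.*
- (b) *For $y=\pi$ and $x\ge0$, $F\le-c(\tau/r)A$.*
- (c) *At fixed $y$, $\widehat M$ is nonincreasing in $|x|$ on $\{x\le0\le y\le\pi\}$ and on $\{x\ge\pi/\tau,\ 0\le y\le\eta\}$.*
- (d) *$F<0$ on $\{\omega=0,\ 0<y\le\pi\}$, and $F\le0$ on $\{-\pi\le\omega\le0,\ 0\le y\le\pi\}$.*
- (e) *Fix $0<y<\pi$. On $0\le\omega\le\pi$, the function $x\mapsto M$ has at most one critical point. It increases before that point and decreases after it.*

*Proof.* The point $V$ lies on the circle with centre $|v|^2/(1-|v|^2)$ and radius $|v|/(1-|v|^2)$ when $|v|<1$. So in that case
$$\frac{|v|^2-r|v|}{1-|v|^2}\le\operatorname{Re}(qV)\le\frac{|v|^2+r|v|}{1-|v|^2}.\tag{9}$$

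(a) First let $y=\eta$ and $x\ge\pi/\tau$. By (9), both $F$ and $\operatorname{Re}Z$ are at least $AN/\sinh X$, where
$$N=(\cosh X+r)\cos\eta-r\cosh x-\cosh\tau\eta,\qquad e^{\tau\eta}=r^2.$$
From $\log r\le(r-1)/\sqrt r$ we get $\cos\eta\ge1-\eta^2/2\ge1-\frac{2(r-1)}{r(r+1)}$. Substituting this gives
$$2N\ge\frac{(r-1)^2}{r+1}\Big[r(e^x-1)-1-\frac3r-\frac1{r^2}-Qe^{-x}\Big],$$
where
$$Q=\frac{r+2+2r^{-1}+r^{-2}+2r^{-3}}{r-1}\le1+\frac{8(r+1)}{\tau^2}\le\Big(1+\frac4\tau\Big)^2.$$
Hence $Qe^{-x}\le\max_{s\ge0}(1+4s)^2e^{-\pi s}=64\pi^{-2}e^{\pi/4-2}<2$.

Also $r(e^x-1)\ge\pi+\pi^2/(2r)\ge\frac\pi3(3+\frac4r)$. So the bracket is at least $(1-\frac3\pi)r(e^x-1)$. Since $\sinh X\le r^2e^x/2$ and $1-e^{-x}\ge c/r$, we obtain $N/\sinh X\ge c\tau^4/r^5$. This proves (a) on the ray.

The same bound for $\operatorname{Re}Z$, taken at $x=\pi/\tau$, gives
$$\cos\eta-e^{-\pi/\tau}\ge c\tau^4/r^5.\tag{10}$$
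On the piece $\omega=\pi$ we have $V<0$. So $F\ge\operatorname{Re}Z$, and (10) proves (a) there.

On the piece $y=0$ we have $M^2=1+Y^2$, where $Y=\sin(\tau x/2)/\sinh(x/2)\le\tau$. Therefore
$$F=\frac{Y^2}{2(1+Y^2)}\Big(\coth\frac x2-\tau\cot\frac{\tau x}2\Big)\ge\frac{cA\tau^2x^2}{r^2}\cdot\frac{\tau^2x}6.$$

(b) Here $|v|=e^{-\pi\tau}|z|$ and $A\le|z|$. By (9) and $4\sinh^2(\pi\tau/2)\ge2\pi^2(r-1)$,
$$F\le-\frac{|z|}{1+|z|}+\frac{|v|}{1+|v|}+\frac{(r-1)|v|}{1-|v|^2}\le-|z|(1-e^{-\pi\tau})\Big(\frac14-\frac1{2\pi^2}\Big).$$

(c) We have
$$\partial_x\log\widehat M^2=\tanh\frac X2-\frac{\sinh x}{\cosh x-\cos y}.$$
In the first region this is at least $\tanh\frac X2-\tanh\frac x2\ge0$. In the second region the fraction exceeds $1$, by (10).

(d) On $\omega=0$, the inequality $F<0$ is equivalent to $\sin^2\frac y2>T/(1+T)$, where $T=\tanh\frac x2\tanh\frac{\tau^2x}2$. It holds because $T<(y/2)^2<\tan^2\frac y2$.

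On the other three sides of the parallelogram, $F\le0$ by (a) and oddness, by (b), and by (c). The function $F$ is harmonic there, so the maximum principle applies.

(e) Put $m=(\sinh X+\tau\sin\omega)/\sinh x$ and $K=(\cosh x-\cos y)(m-M^2)$. Then $\partial_xM$ has the sign of $K$. Differentiating in $x$ gives
$$K'=(\cosh x-\cos y)\,m',\qquad(m'\sinh^2x)'=-\tau r^2\sin\omega\,\sinh x.$$
So $K'$ vanishes at most once, and can change sign only from $+$ to $-$. Since $K>0$ at $\omega=0$ by (d), the claim follows. ∎

**Lemma 8.** *If $\theta\in U$ and $F(\theta)=0$, then*
$$\log(M/r)\ge c(\tau/r)^4\min\big(1,\,r\operatorname{dist}(\theta,\mathcal B)\big)^2.$$
*In particular, $|\Lambda|<1$ and $S''\ne0$ at $\theta$.*

*Proof.* The function $\chi(s)=\log(\sinh(s)/s)$ is convex with $\chi(0)=0$, hence superadditive. On $\omega=0$,
$$M^2=\frac{\sinh^2(r^2x/2)}{\sinh^2(x/2)+\sin^2(\tau x/2)}\ge\frac{\sinh^2(r^2x/2)}{r^2\sinh^2(x/2)}.$$
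So on that line $\log(M/r)\ge\chi(r^2x/2)-\chi(x/2)\ge\chi(\tau y/2)$.

If $\omega(\theta)\le\pi$, the same bound holds at $\theta$ by Lemma 7(e). This suffices, because $\operatorname{dist}(\theta,\mathcal B)\le ry/\tau$.

Otherwise $\theta\in\Omega$, where $\log(M/r)$ is harmonic. Its boundary behaviour is as follows.

- It tends to $\tau y/2$ as $x\to\infty$.
- It is at least $\chi(\tau y/2)$ on $\omega=0$, and also on $y=\pi$ by Lemma 7(b).
- It is nonnegative on $y=\eta$. Indeed, by Lemma 7(a),(e), $M$ first increases there and then decreases to $r$.

By convexity, $\tau y/2\ge\chi(\tau y/2)\ge y\chi(\log r)/\eta$ for $y\ge\eta$. The minimum principle now gives
$$\log(M/r)\ge\frac{\chi(\log r)}\eta\,(y-\eta)\ge c\tau(\tau/r)^2(y-\eta).$$
Finally, $y-\eta\ge\operatorname{dist}(\theta,\mathcal B)$. ∎

**Lemma 9.** *There is a solution $\theta_\rho=-x_\rho+iy_\rho$ of $S'=0$, continuous in $(\rho,\tau)$, with $\theta_{1/2}=0$ and $\theta_\rho\in U$ for $\rho<\frac12$. It satisfies $H(\theta_\rho)\ge2\rho\log r$.*

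*Proof.* We have $w=\frac12+\frac{2+t}{12}\theta+O(\theta^3)$. Solve $d\theta_\rho/d\rho=1/w'(\theta_\rho)$ downwards from $\theta_{1/2}=0$. Then $w(\theta_\rho)=\rho$ and $F(\theta_\rho)=0$.

The curve starts in the direction $-2+i\tau$, so it enters $U$. By Lemma 7(a),(b),(d) it cannot reach $\partial U$ again. By Lemma 8, $w'$ does not vanish along it. Since $w\to0$ as $x\to\infty$, the solution exists for all $\rho>0$. It depends continuously on $\tau$.

At a zero of $w$ in $U$ we would have $\Lambda=(q+Z)/(1+Z)$ with $\operatorname{Im}Z>0$. Then $|\Lambda|>1$, contradicting Lemma 8. Hence $x_\rho\to\infty$ as $\rho\to0$.

So $g(\rho)=H(\theta_\rho)-\rho\tau\eta$ satisfies $g(0+)=0$ and $g'=\tau(y_\rho-\eta)$. Wherever $g'\le0$, we have
$$g=\log(M/r)+(\tfrac12-\rho)\tau(\eta-y_\rho)\ge0.$$
Thus $g\ge0$ throughout. ∎

From now on $\rho=k/n$. We write $S_*=S(\theta_\rho)$ and $H_*=\operatorname{Re}S_*$.

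## 5. Small $\tau$

**Proposition 10.** *For large $n$ and $0<\tau\le L^{-6}$, we have $\operatorname{Re}\big(e^{-nS_*}E(i\tau)\big)>0$. Moreover, $S_*\to0$ as $\tau\to0$.*

*Proof.* With $h(\theta)=\theta/(1-e^{-\theta})$ we have $w(\theta)=\int_0^1h'((1+st)\theta)\,ds$. So $|w|\le C(1+x)e^{-x}$ on $U\cap\{x\ge1\}$. Hence $x_{\rho'}\le2L$ for all $\rho'\in[1/n,1/2]$.

On the real line, $h''(x)=\big(\frac x2\coth\frac x2-1\big)/\big(2\sinh^2\frac x2\big)$ is comparable to $(1+|x|)e^{-|x|}$. Within distance $1$ of $\pm x$ we have $h'''=O(h''(x))$. On the box $|x|\le L^2$, $0\le y\le\tau L^3$, it follows that
$$w'=(1+o(1))\,h''(x),\qquad\operatorname{Im}w|_{y=0}=O\big(\tau L^2h''(x)\big).$$
So $\operatorname{Im}w>0$ on the top edge of the box. The curve of Lemma 9 cannot cross this edge, and therefore $\theta_\rho$ lies in the box.

In (5), integrate along $y=y_\rho$ from $x=L^2$ to $x=-L^2$. On each half of this segment write
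$$e^{-in\operatorname{Im}S_*}f(\theta_\rho\pm s)=a(s)e^{i\Phi(s)},\qquad0\le s\le s_1,\quad\Phi(0)=0.$$
By Lemma 7(a),(d),(e), the modulus $a$ is nonincreasing. The derivative $\Phi'=\pm n\tau(\operatorname{Re}w-\rho)$ increases from $0$, because $\operatorname{Re}w'>0$. Hence $\varrho=a/\Phi'$ decreases. Integration by parts gives
$$\operatorname{Im}\Big[\int_0^{s_1}ae^{i\Phi}\,ds+i\varrho(s_1)e^{i\Phi(s_1)}\Big]=\varrho(s_1)+\int_0^{s_1}(1-\cos\Phi)\,|d\varrho|\ge\varrho(s_1).$$
This is the nesting of osculating circles in the Tait–Kneser theorem.

At the left and right ends, $\Phi'$ equals $k\tau$ and $b\tau$ respectively, up to factors $1+o(1)$. So the terms $i\varrho(s_1)e^{i\Phi(s_1)}$ match the two boundary terms in (5). Therefore
$$\operatorname{Im}\big(e^{-in\operatorname{Im}S_*}J\big)\ge(1-o(1))\Big(\frac{e^{k\tau y_\rho}}{k\tau}+\frac{e^{-b\tau y_\rho}}{b\tau}\Big)\ge(1-o(1))\Big(\frac1{k\tau}+\frac1{b\tau}\Big).$$
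The last step uses $e^s\ge1+s$. Since $3/\pi<1$, Lemma 4 gives the first claim. The second holds because $\theta_\rho$ stays bounded as $\tau\to0$ with $n$ fixed. ∎

## 6. Larger $\tau$

**Proposition 11.** *For $n^{1/25}\le k\le n/2$ and $L^{-6}\le\tau\le n^4$,*
$$E(i\tau)^2=(1+o(1))\,\frac{\kappa^2e^{2nS_*}}{2\pi n\,S''(\theta_\rho)}.$$

*Proof.* Write $Y\lesssim Y'$ for $Y\le L^CY'$. Thus $\tau/r\gtrsim1$ and $\eta\lesssim1/r$. Put $\sigma=|S''(\theta_\rho)|$.

**Step 1: a local scale.** We find $\ell\le1$ such that
$$|S''|\lesssim\sigma\ \text{ on }\ |\theta-\theta_\rho|\le\ell,\qquad n\sigma\ell^2\gtrsim k,\qquad\sigma\le Cr^2.\tag{11}$$

For $r|\theta|\le1$, the Taylor expansion gives $S''=\frac{q^2-1}{12}(1+O(r^2|\theta|^2))$. Fix a small absolute constant $c_0$. If $r|\theta_\rho|\le c_0$, then $\ell=c_0/r$ satisfies (11).

Now let $r|\theta_\rho|>c_0$. Put $A_*=A(\theta_\rho)\le Cr^2$ and $\ell=c_1(1/r+y_\rho/L^2)$, with $c_1$ small in terms of $c_0$. On the disc, $A$ is comparable to $A_*$. Also $\Lambda=O(1)$ there, for one of two reasons.

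- If $ry_\rho\le L^2$, then $r\ell\le2c_1$. By Lemma 8, $|\sinh(q\theta_\rho/2)|\ge r|\sinh(\theta_\rho/2)|\ge c_0/\pi$. So $|\sinh(q\theta/2)|$ changes by a bounded factor on the disc.
- If $ry_\rho>L^2$, then $X\ge L^2/2$ and $\tau y\ge L^2/2$ on the disc. So $|v|\le e^{-L^2/2}$ and $|\Lambda|\le Cr^2e^{-\tau y}=o(1)$.

Thus on the disc
$$|S''|\le CA_*,\qquad|F|\le CA_*|\theta-\theta_\rho|.\tag{12}$$
Comparison with Lemma 7(a) gives $\operatorname{dist}(\theta_\rho,\mathcal B)\gtrsim1/r$. Lemma 8 then gives $\sigma\gtrsim A_*$.

It remains to show $A_*\ell^2\gtrsim\rho$. All quantities in this paragraph and the next are taken at $\theta_\rho$. Either $|z|>\frac12$, or $\rho\tau=|Z-qV|\le4r|z|$. In both cases $|z|\gtrsim\rho$.

If $\omega\le\pi$, then $x\le2\pi/\tau$. Otherwise $y>\eta$, so $|v|\le|z|/r^2$, and $\operatorname{Re}Z=\operatorname{Re}(qV)$ gives $\cos y-e^{-x}\le4r/\tau^2$. In both cases $|1-z|\le y+1-e^{-x}\lesssim\ell$. This proves (11).

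**Step 2: the Gaussian part.** Put $\delta=2L/\sqrt{n\sigma}$, so that $\delta/\ell\lesssim k^{-1/2}$. By (11) and Cauchy's estimate,
$$nS(\theta_\rho+\zeta)=nS_*+\tfrac12nS''(\theta_\rho)\zeta^2+o(1)\qquad(|\zeta|\le\delta).\tag{13}$$
Choose $\nu$ with $\nu^2S''(\theta_\rho)=-\sigma$, and put $\theta_\pm=\theta_\rho\pm\delta\nu$. Then
$$\int_{\theta_-}^{\theta_+}f\,d\theta=(1+o(1))\,\nu\sqrt{\frac{2\pi}{n\sigma}}\,e^{nS_*},\qquad nH(\theta_\pm)=nH_*-2L^2+o(1).\tag{14}$$

**Step 3: reaching the ends.** Call a path in $|y|<2\pi$ *low* if its length is at most $n^C$ and $nH\le nH_*-L^2$ on it. We show that each of $\theta_\pm$ is joined by a low path to one of the two sides $\{x=\pm n^5,\ |y|\le\pi\}$.

Consider the polygon
$$\Pi=\big(\{|y|\le\pi,\ |\omega|\le\pi\}\cup\Omega\cup(-\Omega)\big)\cap\{|x|\le n^5\}.$$
If $r|\theta_\rho|\le c_0$, then $\theta_\pm\in\Pi$.

Otherwise, the $\delta$-disc about $\theta_\rho$ misses the line $y=\pi$, by (12) and Lemma 7(b). It also misses $\mathcal B$. Indeed, meeting $\mathcal B$ would force $y_\rho\lesssim1/r$, and hence $\delta\lesssim k^{-1/2}/r$, contrary to Step 1.

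So a point $\theta_\pm$ outside $\Pi$ must have $\omega<-\pi$ and $x<0<y<\pi$. This requires $r\delta>\pi$. Hence $ry_\rho>L^2$, and $\widehat M=M(1+O(e^{-L^2/2}))$ at that point. By Lemma 7(c), the horizontal path from it to $x=-n^5$ is low.

Now let $\theta_\pm\in\Pi$. Take the component of $\{\theta\in\Pi:H(\theta)<H(\theta_\pm)+1/n\}$ that contains it. This component contains a local minimum of $H|_\Pi$.

The minimum is not interior, since $D\ne0$ on $\Pi$ and so $H$ is harmonic there. It is not inside a horizontal edge, since $F\ne0$ on those edges by Lemma 7(a),(b). So it lies on $|x|=n^5$, or on a slanted edge, where $\omega=\pm\pi$ and $M=\widehat M$. From a slanted edge, continue horizontally outwards. By Lemma 7(c) and symmetry, $H$ stays at or below its starting value.

It remains to control the length inside $\Pi$. We have $|S'|\le n^C$ on an $n^{-C}$-neighbourhood of $\Pi$. Cover the path by squares of a grid of mesh $n^{-C'}$, with $C'$ large, and replace it by a simple path along their edges. The new length is polynomial in $n$, and $nH$ increases by at most $1$. The resulting path is low.

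**Step 4: the two sides differ.** Suppose both paths reach the same side. On that side $H$ is linear in $y$ up to $O(e^{-n})$. So the two paths can be joined into one low path from $\theta_+$ to $\theta_-$. Together with $[\theta_-,\theta_+]$ it forms a closed curve on which $nH\le nH_*+o(1)$.

By (13), the segment between the points $\theta_\rho\pm i\nu\delta/4$ misses the low path. It crosses $[\theta_-,\theta_+]$ exactly once, so one of its endpoints has nonzero winding number. At that endpoint $nH=nH_*+L^2/8+o(1)$. This contradicts the maximum modulus principle for $f$.

We may therefore use the two low paths and $[\theta_-,\theta_+]$ as the contour in (5). Everything except that segment contributes $O(n^Ce^{nH_*-L^2})$. By (14),
$$J=\pm(1+o(1))\,\nu\sqrt{\frac{2\pi}{n\sigma}}\,e^{nS_*}.$$
By Lemma 9, $e^{nH_*}\ge r^{2k}\ge\exp(kL^{-12}/2)$. So $\mathcal E=o(|J|)$, and Lemma 4 completes the proof. ∎

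## 7. Counting the zeros

**Lemma 12.** *At $\tau=n^4$, we have $\operatorname{Im}S_*=\pi/2+O(n^{-2})$.*

*Proof.* If $\rho=\frac12$, then $S_*=\log q$ and we are done. Otherwise put $\Xi=-q\theta_\rho=X+i\omega$. We claim that $\theta_\rho=O(n/\tau)$ and $\omega=O(n^2/\tau)$.

If $y_\rho\ge\eta$, then $|qV|\le r/\tau^2$, so $Z=\rho t+O(1/\tau)$. From $-\theta_\rho=\log(1+1/Z)$ we get $\Xi=1/\rho+O(n^2/\tau)$, and the claim follows.

If $y_\rho<\eta$, then $0<\omega<\pi$, $X=O(L)$ and $\theta_\rho=O(L/\tau)$. Since $Z=q/\Xi+O(1)$, the equation $w=\rho$ gives
$$\frac{\int_0^1se^{-\Xi s}\,ds}{\int_0^1e^{-\Xi s}\,ds}=\frac1\Xi-\frac1{e^\Xi-1}=\rho+O(1/\tau).$$
The denominator on the left has modulus at most $1$. So the imaginary part of the left side has modulus at least
$$\frac12\iint_{[0,1]^2}(s-s')\sin\big(\omega(s-s')\big)e^{-X(s+s')}\,ds\,ds'\ge\frac{c\,\omega}{(1+X)^4}.$$
Hence $\omega=O(L^4/\tau)$, which proves the claim.

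It follows that $D=q\,(1+O(n/\tau))\int_0^1e^{-\Xi s}\,ds$ has argument $\pi/2+O(n^2/\tau)$. Our branch satisfies $|\operatorname{Im}\log D|<\pi$. Finally, $\operatorname{Im}(-\rho t\theta_\rho)=\rho(\omega+y_\rho)=O(n^2/\tau)$. ∎

**Proof of Theorem 1 for $n^{1/25}\le k\le n/2$.** Braun [2] proved that the Ehrhart roots of an $m$-dimensional lattice polytope satisfy $|t+\frac12|\le m(m-\frac12)$. So all zeros of $E$ have modulus at most $n^2$. Together with Propositions 10 and 11 and $E(0)=1$, this shows that $E$ has no zero on the imaginary axis.

Let $\gamma(\tau)$ be the continuous argument of $e^{-nS_*}E(i\tau)$ with $\gamma(0+)=0$. By Proposition 10, $|\gamma(L^{-6})|<\pi/2$.

On $U$, the argument of $\sinh^{-2}(\theta/2)$ lies in $(0,\pi)$. For $\rho<\frac12$ we also have $|\Lambda(\theta_\rho)|<1$. So $S''(\theta_\rho)$ has a continuous argument with values in $(-\pi/2,3\pi/2)$. The same holds for $\rho=\frac12$, where $S''(0)=(q^2-1)/12$.

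By Proposition 11, $2\gamma+\arg S''(\theta_\rho)$ is constant up to $o(1)$ on $[L^{-6},n^4]$. Hence $\gamma(n^4)\ge-3\pi/2-o(1)$.

By Lemma 12, $\arg E(i\tau)$ therefore increases by at least $(n-3)\pi/2-o(1)$ on $[0,n^4]$. By Braun's bound, it changes by $O(1/n)$ on $[n^4,\infty)$.

Let $N_+$ be the number of zeros of $E$ in the right half-plane. The total increase of $\arg E(i\tau)$ on $[0,\infty)$ equals $(n-1-2N_+)\pi/2$. So $N_+\le1$ for large $n$. But $N_+$ is even, because $E$ is real and its constant and leading coefficients are positive. Hence $N_+=0$. ∎
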